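\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\supp}{supp}

\title[Ergodic components of filling twist groups]{Ergodic components of filling twist groups on the $\SU(2)$-character varieties of non-orientable surfaces}
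\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ergodic components of every group generated by Dehn twists along a filling family of curves on the $\SU(2)$-character variety of a closed non-orientable surface $N_g$, $g\geq4$. On $N_4$, where Saadi found a non-ergodic example, they are cut out by the ratios of the traces of at most four disjoint one-sided curves. The largest possible number of independent invariant functions is three, and two twists attain it. For $g\geq5$ the action is always ergodic, even on the representation variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed surface with fundamental group $\pi$. Homeomorphisms fixing the base point act on the representation variety $\Hom(\pi,\SU(2))$, and the mapping class group acts on the character variety
$$X(\Sigma)=\Hom(\pi,\SU(2))/\SU(2).$$
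The latter action is ergodic for a natural smooth measure. This was proved by Goldman \cite{G} for orientable surfaces (see also Goldman and Xia \cite{GX}), and by Palesi \cite{P} for the non-orientable surfaces $N_g$ of genus $g\geq4$.

Several smaller groups are known to be ergodic on orientable surfaces, such as the Johnson subgroup, by Funar and March\'e \cite{FM}, and monodromy groups of sufficiently ample Lefschetz pencils, by Banerjee \cite{B}. In the other direction, Forni, Goldman, Lawton and Matheus \cite{FGLM} used KAM theory to find non-ergodic pseudo-Anosov elements on the punctured torus.

A family of curves \emph{fills} if it has positive geometric intersection with every essential simple closed curve. If a family does not fill, its Dehn twists preserve a trace function. Saadi \cite{S1} discovered that filling does not guarantee ergodicity. He found three filling curves on $N_4$ whose twists preserve a quotient of two traces. He also found a filling family on the orientable surface $S_2$ of genus two that is not ergodic on the representation variety. His preprint \cite{S2} announces an example on $X(S_2)$.

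In this article we find all the non-ergodic filling families on non-orientable surfaces, together with their ergodic components. In genus four the answer is the following.

\begin{theorem}\label{Th1}
Let $\Gamma$ be generated by the Dehn twists along a filling family of two-sided curves on $N_4$. There are pairwise disjoint one-sided curves $\alpha_1,\dots,\alpha_k$, with $1\leq k\leq4$, such that:
\begin{enumerate}
\item the field of $\Gamma$-invariant rational functions on $X(N_4)$ is generated by the quotients $\tr\alpha_i/\tr\alpha_j$, and has transcendence degree $k-1$;
\item the ergodic components of $\Gamma$ are the connected components of the level sets of
$$\Phi=[\tr\alpha_1:\dots:\tr\alpha_k].$$
\end{enumerate}
In particular $\Gamma$ is ergodic if and only if $k=1$. All four values of $k$ occur, and $k=4$ occurs for a family of two curves meeting four times.
\end{theorem}

The level sets are taken in the set of regular points at which the rational map $\Phi$ is defined. We next show that neither of the two theorems of \cite{S1} extends to higher genus.

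\begin{theorem}\label{Th2}
Let $\Sigma$ be a closed surface, orientable or not, with $\chi(\Sigma)\leq-3$. The group generated by the Dehn twists along a family of two-sided curves avoiding the base point acts ergodically on $\Hom(\pi,\SU(2))$ if and only if the family fills $\Sigma$. In particular, every filling family on $N_g$, $g\geq5$, is ergodic on $X(N_g)$.
\end{theorem}

The description of the invariant functions holds for groups that need not contain any twist.

\begin{theorem}\label{Th3}
Let $\Gamma$ be a group of mapping classes of $N_g$ containing a pseudo-Anosov element, and let $K_\Gamma$ be the field of rational functions on $X(N_g)$ with finite $\Gamma$-orbit. If $g\geq5$, then $K_\Gamma=\C$. If $g=4$, then $K_\Gamma$ is generated by the ratios of the traces of at most four pairwise disjoint one-sided curves.
\end{theorem}

A group generated by filling twists contains pseudo-Anosov elements, so we obtain:

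\begin{Cor}
Some pseudo-Anosov element of $N_4$ preserves three algebraically independent rational functions on the six-dimensional variety $X(N_4)$, and none preserves four.
\end{Cor}

We do not classify the non-ergodic families on $S_2$, and we do not decide whether a single pseudo-Anosov element can be ergodic.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{Rep} recalls the basis of multi-curves and bounds the divisor class group of the complex representation variety. This is where genus four becomes exceptional.
\item Section \ref{Flow} uses Goldman's flows to reduce the ergodic decomposition to a question about invariant hypersurfaces.
\item Section \ref{Ring} is the main step. It extends the basis of multi-curves of $N_4$ to a larger graded ring, in which the trace of a one-sided curve has two factors.
\item Section \ref{Inv} contains the proofs of the three theorems.
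\end{itemize}
The passage from twists to flows is that of \cite{GX}. Leading Fourier coefficients of multi-curves were used by Charles and March\'e \cite{CM}, and intersection numbers were studied as valuations by March\'e and Simon \cite{MS}, in both cases on orientable surfaces. Identity \eqref{basic} below is of the same kind as the identity behind Saadi's example.

\section{Multi-curves and representation varieties}\label{Rep}

Throughout, $\pi$ has a one-relator presentation with $\kappa=2-\chi(\Sigma)\geq4$ generators. Put
$$V=\Hom(\pi,\SL_2(\C)),\qquad d=3\kappa-3.$$
Let $A$ be the ring of conjugation-invariant regular functions on $V$, and $K$ the field of conjugation-invariant rational functions. Let $\M$ be the set of smooth points of $V$ lying in $\Hom(\pi,\SU(2))$. Measure-theoretic statements refer to the Lebesgue class of $\M$ and to its image in $X(\Sigma)$, which is the class used in \cite{G,P}.

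\begin{lemma}\label{normal}
The scheme $V$ is normal and irreducible of dimension $d$, and $\M$ is connected and Zariski dense. For prime powers $q\equiv1\pmod4$,
$$|V(\F_q)|=q^d+cq^{d-1}+O(q^{d-2}),$$
where $c=1$ if $\kappa=4$ and $c=0$ if $\kappa\geq5$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, the relator $\SL_2^\kappa\to\SL_2$ fails to be a submersion at $\rho\in V$ exactly when $\mathrm{Ad}\,\rho$ acts on some line of $\mathfrak{sl}_2$ by the orientation character. Once the line is chosen, each generator lies in a set of dimension at most one. These points therefore form a set of dimension at most $\kappa+2\leq d-3$. So $V$ is a complete intersection, and it is normal by Serre's criterion.

The Frobenius--Schur formula gives
$$|V(\F_q)|=(q^3-q)^{\kappa-1}\sum_\chi\epsilon_\chi^\kappa\,\chi(1)^{2-\kappa}.$$
The sum is over the irreducible characters of $\SL_2(\F_q)$, which are all real, and $\epsilon_\chi=\pm1$. Apart from the trivial character, $q-1$ of them have degree $q+O(1)$ and four have degree $(q\pm1)/2$. This proves the estimate. Irreducibility follows by the Lang--Weil bound \cite{LW}.

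Write the relator as $[a,b]W$, where $W$ is a word in the other generators. The variety of commuting pairs has dimension $4$, and its product with $\{W=1\}$ is a proper subvariety of $V$. Hence $\{W=1\}$ has codimension at least two, and its complement in $\SU(2)^{\kappa-2}$ is connected. The commutator map of $\SU(2)$ is a proper submersion from the connected set of non-commuting pairs onto $\SU(2)\setminus\{1\}\cong\mathbb{R}^3$, so these fibres are connected. Thus $\{[a,b]\neq1\}$ is a connected dense open subset of $\M$, of dimension $d$.
\end{proof}

A \emph{curve} is a simple closed curve bounding neither a disc nor a M\"obius band. A \emph{multi-curve} is a closed one-dimensional submanifold, possibly empty, with no contractible component. Both are taken up to isotopy. The trace of a multi-curve is the product of the traces of its components.

Przytycki \cite[Theorem 3.1]{Pr} proved that multi-curves form a basis of the skein module of the orientable interval bundle over $\Sigma$. At the parameter $-1$, this module is the ring of invariants of the scheme $V$ \cite[Theorem 2.8 and Section 7]{PS}. Since $V$ is reduced, we get:

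\begin{prop}\label{basis}
The traces of the multi-curves form a basis of $A$.
\end{prop}

We write $\supp F$ for the set of multi-curves occurring in $F\in A$. Fix a hyperbolic metric, and let $T_\mu$ denote a Dehn twist along a two-sided curve $\mu$. We use three standard facts, which pass to non-orientable surfaces through the orientation cover (see \cite{FLP,I}).
\begin{itemize}
\item[(F1)] For a multi-curve $\alpha$, we have $\len(T_\mu^j\alpha)/j\to i(\mu,\alpha)\len(\mu)$. A filling family has a finite filling subfamily, and only finitely many multi-curves meet the latter a given number of times.
\item[(F2)] If $\varphi$ is pseudo-Anosov with dilatation $\Lambda$, then $\Lambda^{-j}i(\varphi^{\pm j}\mu,\alpha)\to i(\lambda^\pm,\alpha)$, where $\lambda^\pm$ are its invariant laminations, scaled according to $\mu$. Only finitely many multi-curves have $i(\lambda^+,\alpha)+i(\lambda^-,\alpha)$ below a given bound.
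\item[(F3)] An infinite group of mapping classes preserving no non-empty multi-curve contains a pseudo-Anosov element. By (F1), this applies to a group generated by filling twists.
\end{itemize}
Mapping classes permute the basis of $A$. Therefore, if $F\in A$ has a finite orbit under $T_\mu$, its support is disjoint from $\mu$. If it has a finite orbit under a pseudo-Anosov element, it is constant.

\begin{lemma}\label{units}
Every unit of $\C[V]$ is constant.
\end{lemma}

\begin{proof}
The units of $\C[\SL_2]$ are constant, so a unit $P$ belongs to $A$. With the relator $[a,b]W$, let $T$ be the twist $b\mapsto ba$. Take $\rho$ generic, with $\rho(a)$ of eigenvalues $\ell^{\pm1}$. Multiply $\rho(b)$ on the right by the matrix with the same eigenlines as $\rho(a)$ and eigenvalues $z^{\pm1}$. On this copy of $\C^*$, the function $P$ is proportional to some $z^j$. Hence the unit $h=TP/P$ satisfies $h+h^{-1}=\tr(a^j)$.

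On the copy of $\SL_2$ where all the generators except $a$ are trivial, $h$ is constant. Thus $j=0$ and $TP=P$. The same holds for every conjugate of $T$. The images of the curve $a$ under mapping classes fill, because $\Sigma$ has a pseudo-Anosov element \cite{Pe}. So $P$ is constant.
\end{proof}

\begin{prop}\label{class}
The divisor class group $\Cl(V)$ is finite if $\kappa\geq5$. If $\kappa=4$, it is finitely generated of rank at most one.
\end{prop}

\begin{proof}
Let $Y$ be a smooth projective compactification of the smooth locus of $V$, defined over $\mathbb{Q}$, whose boundary is a divisor with $l$ geometric components. Choose a finite field of good reduction, of cardinality $1$ modulo $4$, over which these components are defined. For its extensions $\F_q$, Lemma \ref{normal} and \cite{LW} give
$$|Y(\F_q)|=q^d+(c+l)q^{d-1}+O(q^{d-3/2}).$$
The Frobenius eigenvalues on $H^i(Y)$ have modulus $q^{i/2}$ \cite{D}. The trace formula then forces $b_{2d-1}(Y)=0$ and $b_{2d-2}(Y)=c+l$. By duality, $b_1(Y)=0$ and $b_2(Y)=c+l$. So $\mathrm{Pic}(Y)$ is finitely generated of rank at most $c+l$. The group $\Cl(V)$ is its quotient by the $l$ boundary classes, and these are independent by Lemma \ref{units}.
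\end{proof}

\section{Goldman's flow and its first integrals}\label{Flow}

Let $\mu$ be a two-sided curve avoiding the base point, and suppose that $\rho(\mu)$ has distinct eigenvalues $\ell^{\pm1}$. Cut the flat bundle of $\rho$ along $\mu$, and glue it back by the automorphism acting by $z^{\pm1}$ on the two eigenlines. This gives a representation $\rho_z$ for each $z\in\C^*$, and $T_\mu$ sends $\rho$ to $\rho_\ell$. We call $z\mapsto\rho_z$ the \emph{$\mu$-orbit} of $\rho$. The vector field $\xi_\mu=(\ell-\ell^{-1})z\partial_z$ is regular on $V$. On $\M$ it is real, and its trajectories are Goldman's circles $|z|=1$.

For almost every $\rho\in\M$, the twist acts on this circle by an irrational rotation. As in \cite{GX}, a $T_\mu$-invariant measurable function is therefore invariant under the flow of $\xi_\mu$.

The eigenvalue $\ell$ does not belong to $\C(V)$, since by normality it would be a non-constant unit. Let $F\in\C(V)^*$ and let $\rho$ be the generic point. The Galois involution $\ell\mapsto\ell^{-1}$ exchanges $F(\rho_z)$ and $F(\rho_{1/z})$. So $F(\rho_z)$ has the same order of pole at $0$ and at $\infty$, which we denote by $\deg_\mu F$. It is a valuation, with the convention used throughout this paper:
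$$\deg_\mu(FF')=\deg_\mu F+\deg_\mu F',\qquad \deg_\mu(F+F')\leq\max(\deg_\mu F,\deg_\mu F').$$

For a divisor $E$, let $\deg_\mu E$ be half the degree of its pull-back to a generic $\mu$-orbit. Then $\deg_\mu F=\deg_\mu(\dv F)$, and effective divisors have non-negative degree. If a prime divisor $E$ has a finite orbit under $T_\mu$, then $\deg_\mu E=0$. Indeed, a $\mu$-orbit that meets $E$, and for which $\ell$ is not a root of unity, is contained in $E$.

If the zeros and the poles of $F$ both have degree zero, then $F$ is constant on generic $\mu$-orbits. In particular, a rational function with finite $T_\mu$-orbit is invariant under $T_\mu$ and under its flow.

\begin{lemma}\label{degree}
For non-zero $F\in A$, we have $\deg_\mu F=\max\{i(\mu,\alpha):\alpha\in\supp F\}$.
\end{lemma}

\begin{proof}
Each crossing with $\mu$ contributes at most one to the degree, which gives $\leq$. Conversely, let $l=\deg_\mu F$, so that $T_\mu^jF=\sum_{|a|\leq l}F_a\ell^{aj}$ with $F_a$ independent of $j$. Reduce $Y^j$ modulo $\prod_{|a|\leq l}(Y-\ell^a)$. This gives
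$$T_\mu^jF=\sum_{i=0}^{2l}q_{j,i}(\tr\mu)\,T_\mu^iF,$$
where the polynomials $q_{j,i}$ have degree at most $lj+O(1)$, by Lagrange interpolation. Resolving crossings does not increase length. So the multi-curves in $\supp T_\mu^jF$ have length at most $lj\len(\mu)+O(1)$, and (F1) concludes.
\end{proof}

Now let $\Gamma$ be generated by twists along curves avoiding the base point. Replacing this family by its $\Gamma$-orbit does not change $\Gamma$, and we do so. Let $H$ be either the trivial group or $\SL_2(\C)$ acting by conjugation. Below, \emph{invariant} means invariant under $\Gamma\times H$, with $H\cap\SU(2)$ in place of $H$ on $\M$.

Let $\mathcal{F}_\rho$ be spanned by the tangent space of $H\rho$ and by the vectors $\xi_\mu(\rho)$, for $\mu$ in the family. Let $r$ be its generic dimension. Let $B$ be the closure of the set of smooth points where the dimension is smaller. It is a proper invariant subvariety of $V$.

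\begin{prop}\label{integrals}
\leavevmode
\begin{enumerate}
\item The field of invariant rational functions on $V$ has transcendence degree $d-r$.
\item Let $\Omega\subset\M$ be open and conull, and let $\Phi:\Omega\to\mathbb{RP}^{d-r}$ be the restriction of a dominant invariant rational map. Suppose that $B$ has codimension at least two in almost every fibre. Then every invariant measurable function is essentially constant on each connected component of almost every fibre.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Invariant functions are annihilated by $\mathcal{F}$, so the transcendence degree is at most $d-r$. For the converse we use a quotient by chains, in the manner of Campana \cite{C}.

Given a finite sequence $\mu_1,\dots,\mu_N$ in the family, start from $\rho$ and move successively along a $\mu_1$-orbit, \dots, a $\mu_N$-orbit. Then apply an element of $H$, and call the result $\rho'$. These chains form an irreducible variety $Z$, since each step is a smooth fibration with connected fibres over an open set. The closure $E$ of the set of pairs $(\rho,\rho')$ is irreducible, contains the diagonal, and can only grow when terms are inserted in the sequence. Choose a sequence maximizing $\dim E$. Then $E$ is stable under $\Gamma\times H$ acting on the first factor.

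The chains in which every twisting step is a power of a Dehn twist are Zariski dense in $Z$. At such a chain, the derivative of $\rho'$ with respect to the $j$-th step is proportional to a $\Gamma$-translate of $\xi_{\mu_j}$, and so lies in $\mathcal{F}_{\rho'}$. Hence $\dim E\leq d+r$. The rational map sending $\rho$ to the fibre $E_\rho$, viewed in the Chow variety of a projective closure of $V$, is invariant. Since $\rho\in E_\rho$, its generic fibres have dimension at most $r$.

(2) A bounded invariant function $f$ is annihilated, as a distribution, by the vector fields spanning $\mathcal{F}$. Near a point outside $B$ where $\Phi$ is a submersion, these fields span $\ker d\Phi$. There $f$ agrees almost everywhere with a function of $\Phi$. By the theorems of Sard and Fubini, almost every fibre is a manifold on which $f$ is locally essentially constant outside $B$. Removing a semi-algebraic set of codimension two does not disconnect a connected manifold.
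\end{proof}

\section{A graded ring attached to $N_4$}\label{Ring}

\subsection*{Curves and trace identities}
View $N_4$ as a sphere with four cross-caps along the equator, so that
$$\pi=\langle a_1,a_2,a_3,a_4\mid a_1^2a_2^2a_3^2a_4^2\rangle$$
and the $a_i$ represent the cores of the cross-caps. We use the standard two-sided curves
$$c_1=a_1a_2,\quad b=a_2a_3,\quad c_2=a_3a_4,\quad c_3=a_1a_2a_3a_4,\quad x=a_1^2a_2^2,\quad x'=a_2^2a_3^2.$$
From now on, the name of a two-sided curve also denotes its trace.

A regular neighbourhood of the chain $c_1,b,c_2$ is a two-holed torus $S$, whose complement is an annulus around $c_3$. Thus $c_1,c_2,c_3$ cut $N_4$ into two pairs of pants, each bounded by all three curves. The curves $x,x'$ fill the four-holed sphere complementary to the $a_i$. The curve $x$ bounds two one-holed Klein bottles, containing $a_1,a_2,c_1$ and $a_3,a_4,c_2$. Let $s$ be the boundary of the one-holed torus around $c_1\cup b$. It is represented by $[b,c_1]$, which is conjugate to $(a_1a_2a_3)^2a_4^2$.

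Twists $T_i$ along $c_i$, a cross-cap transposition $\tau$ and a rotation $\sigma$ are given by
\begin{align*}
T_1&:(a_1,a_2)\mapsto(a_1a_2^{-1}a_1^{-1},\,a_1a_2^2),&\tau&:(a_1,a_2)\mapsto(a_1^2a_2a_1^{-2},\,a_1),\\
T_2&:(a_3,a_4)\mapsto(a_3^2a_4,\,a_4^{-1}a_3^{-1}a_4),&\sigma&:a_i\mapsto a_{i+1},\\
T_3&:(a_3,a_4)\mapsto(a_3a_4a_1a_2a_3,\,(a_1a_2a_3)^{-1}).
\end{align*}
Here $T_3$ fixes $a_1a_2$ and $a_2a_3$, while $T_1,T_2,\tau$ fix the generators not shown. Note that $T_1T_2b=\sigma^2b$ as curves.

The relation in $\pi$ and the identity $\tr U\tr W=\tr UW+\tr UW^{-1}$ give
\begin{equation}\label{basic}
\tr(a_3)\tr(T_3a_4)=c_1+\tr(a_1a_2a_3^2)=\tr(a_4)\tr(T_3a_3).
\end{equation}
So $T_3$ preserves $\tr a_3/\tr a_4$. Since $\sigma$ preserves the curve $c_3$, \emph{the twist $T_3$ preserves all the quotients $\tr a_i/\tr a_j$}.

Let $D\subset V$ be the set where the four traces $\tr a_i$ vanish. A traceless element of $\SL_2$ has square $-1$, so $D$ is a product of four quadric surfaces. It is therefore a prime divisor in the nine-dimensional variety $V$. It is preserved by $\sigma$, $\tau$ and the twists along $c_1,b,c_2,x,x'$. These five curves fill, so no non-zero multiple of $D$ is principal, by Lemma \ref{degree}. By Proposition \ref{class}, the class of $D$ generates a subgroup of finite index in $\Cl(V)$.

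With an indeterminate $v_0$, define the graded ring of sections
$$R=\bigoplus_{n\in\Z}R_n,\qquad R_n=\{Fv_0^{-n}:F\in K,\ \dv F\geq nD\}.$$
We only consider homogeneous elements. We have $R_0=A$ and $v_0\in R_{-1}$, and
$$\tr a_i=u_iv_0\qquad\text{with }u_i\in R_1.$$
For $P=Fv_0^{-n}$, put $\dv P=\dv F-nD$ and $\deg_\mu P=\deg_\mu(\dv P)\geq0$. Every effective conjugation-invariant divisor has a multiple of the form $\dv P$.

We say that $P\in R_n$ \emph{dominates} $P'\in R_n$ if $\deg_\mu P'\leq\deg_\mu P$ for all two-sided curves $\mu$. The elements dominated by $P$ form a finite-dimensional space. To see this, multiply by a fixed element of $R_{-n}$ and apply Lemma \ref{degree} and (F1).

\begin{lemma}\label{coprime}
We have $\deg_{c_3}v_0=1$ and $\deg_{c_3}u_i=0$. The divisors $\dv u_i$ are $T_3$-invariant, and no two of them have a common component.
\end{lemma}

\begin{proof}
On a generic $c_3$-orbit, $\tr a_4$ has two zeros and the four traces are proportional. So the orbit meets $D$ twice. Since $\deg_{c_3}(u_iv_0)=1$, the first assertion follows. In particular, $D$ is not a component of $\dv u_i$.

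If $\tr a_3=\tr a_4=0$, then $a_1^2=a_2^{-2}$. So either $a_1$ and $a_2$ are traceless, or $a_1=\pm a_2^{-1}$. The second case has dimension $7$. Hence $\dv u_3$ and $\dv u_4$ have no common component, and the same holds for the other pairs. Thus $\dv u_i$ is the divisor of zeros of the invariant function $\tr a_i/\tr a_j$.
\end{proof}

Let $G$ be the group of mapping classes fixing the class of $D$. It has finite index, and each of its elements acts on $R$, uniquely up to rescaling $v_0$. We let $\sigma,\tau,T_1,T_2$ fix $v_0$, and we let $T_3$ fix the $u_i$. Then $T_1u_1=u_2$ and $T_2u_4=u_3$. Put $v_1=T_3v_0$.

The identity $\tr(U^2W^2)-2=\tr U\tr W\tr UW-\tr^2U-\tr^2W$ gives $x-2=v_0^2w$ and $s-2=u_4^2\delta$, where
\begin{equation}\label{wdelta}
\begin{aligned}
w&=c_1u_1u_2-u_1^2-u_2^2=c_2u_3u_4-u_3^2-u_4^2\in R_2,\\
\delta&=c_3v_0v_1-v_0^2-v_1^2\in R_{-2}.
\end{aligned}
\end{equation}
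From these formulas we read off the triples $(\deg_{c_1},\deg_{c_2},\deg_{c_3})$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
u_1,u_2&u_3,u_4&v_0,v_1&w,\delta&b\\ \hline
(1,0,0)&(0,1,0)&(0,0,1)&(0,0,0)&(1,1,0)
\end{array}
\end{equation}

We need three more relations:
\begin{align}
u_3u_4v_0v_1&=c_1+y,\label{rel1}\\
u_1u_4v_0v_1&=b+T_1^{-1}\tau b,\label{rel2}\\
v_0v_1w&=c_1c_2-c_3-\tau c_3.\label{rel3}
\end{align}
Relation \eqref{rel1} is \eqref{basic}, where $y=a_1a_2a_3^2$ is the two-sided curve $\sigma T_1\sigma^{-1}\tau b$. Taking $\deg_{c_1}$ and then $\deg_y$ in it shows that $y$ is disjoint from $c_1,a_3,a_4,T_3a_3,T_3a_4$. Relation \eqref{rel2} is the expansion of $\tr(a_1)\tr(a_1a_2a_3)$. For \eqref{rel3}, put $E=a_3^2a_4^2-1$. The Cayley--Hamilton theorem gives the matrix identity
$$\tr(a_4)\,E\,(a_3a_4)^{-1}=\tr(a_3)\,E-\tr(E)\,a_3.$$
Multiply by $a_1a_2$ and take traces. Since $\tr(a_1a_2E)=0$, we get
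$$\tr(a_4)(\tau c_3+c_3-c_1c_2)=-(x-2)\tr(a_1a_2a_3),$$
which is \eqref{rel3}.

\begin{lemma}\label{wbound}
For every two-sided curve $\mu$, we have $\deg_\mu w\geq i(\mu,c_1)$ and $\deg_\mu\delta\geq i(\mu,c_3)$.
\end{lemma}

\begin{proof}
The elements $v_j=T_3^jv_0$ satisfy $v_{j-1}+v_{j+1}=c_3v_j$ and $\delta=v_{j-1}v_{j+1}-v_j^2$. Suppose $i(\mu,c_3)>0$, and choose $j$ minimizing $\deg_\mu v_j$. By the recurrence, one of $v_{j\pm1}$ has degree at least $\deg_\mu v_j+i(\mu,c_3)$. So the first term of $\delta$ has strictly larger degree than the second, and this degree is at least $i(\mu,c_3)$. For $w$, use the sequence $T_1^ju_1$.
\end{proof}

\subsection*{Leading terms}
Choose a direction of twisting along each $c_i$, and an ordering of the three indices. The three flows commute, and send the generic point $\rho$ to $\rho_z$, where $z=(z_1,z_2,z_3)$. The twist along $c_i$ in the chosen direction corresponds to $z_i=\ell_i$. Order the monomials $z^m$ first by their \emph{height} $m_1+m_2+m_3$, and then lexicographically. For non-zero $F\in A$, let $\lc(F)z^{m(F)}$ be the leading term of $F(\rho_z)$.

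The $\ell_i$ are algebraically independent, by Proposition \ref{basis}. Extend the lexicographic degree on $\C(\ell_1,\ell_2,\ell_3)$ to a valuation $\deg_\ell$ of the algebraic closure of $\C(V)$. We obtain a valuation with lexicographically ordered values,
$$\nu(F)=\bigl(m(F),\deg_\ell\lc(F)\bigr).$$

\begin{lemma}\label{leading}
For a multi-curve $\alpha$, we have $m_i(\tr\alpha)=i(c_i,\alpha)$. Distinct multi-curves have distinct values of $\nu$, so $\nu(F)$ is the maximum of $\nu$ on $\supp F$.

If no $c_i$ is a component of $\alpha$ and $m(F)=m(\tr\alpha)=m$, then $\lc(F)/\lc(\tr\alpha)$ is a Laurent polynomial in the $\ell_i$. It is invariant under $\ell_i\mapsto\ell_i^{-1}$ whenever $m_i=0$.
\end{lemma}

\begin{proof}
We follow \cite{CM}. Put $\alpha$ in minimal position, with $m_i=i(c_i,\alpha)$, and suppose that no $c_i$ is a component. Each crossing inserts in the trace a matrix $z_iE+z_i^{-1}E'$, where $E,E'$ are the projections on the eigenlines. Up to sign and normalization, the coefficient of $z^m$ is therefore a product over the arcs of $\alpha$ in the two pairs of pants. Each factor is the determinant of two eigenvectors, taken at the ends of the arc and compared by transport along it. The eigenvector used at an end depends only on the boundary circle containing that end.

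These determinants are generically non-zero. Indeed, the holonomy of a hyperbolic structure on $N_4$ lifts from $\mathsf{PGL}_2(\mathbb{R})\subset\mathsf{PSL}_2(\C)$ to $\SL_2(\C)$ \cite{Cu}, and distinct lifts of the geodesics $c_i$ have no common endpoint.

A fractional twist by one notch along $c_i$ reconnects the same arcs and prolongs one of them by one turn around $c_i$. In the chosen direction, it multiplies the coefficient by $\pm\ell_i$. Every multi-curve with intersection numbers $m$ is obtained from $\alpha$ by $t_i\in\Z$ notches along each $c_i$ with $m_i>0$, and by adding $t_i\geq0$ copies of each $c_i$ with $m_i=0$. Each copy contributes a factor $\ell_i+\ell_i^{-1}$. The resulting valuation is $\nu(\tr\alpha)+\sum t_i\nu(c_i)$, and all the assertions follow.
\end{proof}

Extend $m$, $\lc$ and $\nu$ multiplicatively to $R$ by setting $m(v_0)=(0,0,1)$ and $\lc(v_0)=1$. Table \eqref{table} then also gives the values of $m$. Moreover
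\begin{equation}\label{twist}
\nu(T_iP)=\nu(P)\pm m_i(P)\,\nu(c_i),
\end{equation}
with a sign depending only on $i$, because this holds for multi-curves and for $v_0$. If $P,P'\in R_n$ have the same valuation, then $\nu(P-\lambda P')<\nu(P)$ for some $\lambda\in\C$, since this is true in $A$.

Call an element of $A$ \emph{simple} if it is a product of powers of traces of pairwise disjoint curves, where a factor $\tr\gamma$ may be replaced by $\tr\gamma-2$. Its support contains one multi-curve from which all the others are obtained by lowering multiplicities, counting the boundary of a M\"obius band as twice its core. The simple element has the same $\nu$ and the same $\deg_\mu$ as this multi-curve.

\begin{lemma}\label{shape}
Let $P\in R_n$ be non-zero and let $m=m(P)$. Then $0\leq m_i\leq\deg_{c_i}P$, and $e=(n-m_1-m_2+m_3)/2$ is an integer. Suppose $m_1\leq m_2$, and put
$$\theta=\begin{cases}u_1^{m_1}u_4^{m_2}v_0^{m_3}w^e&\text{if }e\geq0,\\ b^l\,u_1^{m_1-l}u_4^{m_2-l}v_0^{m_3}\delta^{-e-l}&\text{if }e<0,\text{ where }l=\min(-e,m_1).\end{cases}$$
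Then $\nu(P)=\nu(\theta)+\sum t_i\nu(c_i)$ for some integers $t_i$, with $t_i\geq0$ whenever $m_i=0$.
\end{lemma}

\begin{proof}
For each $i$ there is $Q_i\in R_{-n}$ with $m_i(Q_i)=\deg_{c_i}Q_i=0$. Take a monomial in $v_0,w$ for $i=1,2$, and in $u_4,\delta$ for $i=3$. Since $PQ_i\in A$, Lemmas \ref{degree} and \ref{leading} give the inequalities.

Let $Q=v_0^n$ if $n\geq0$, and $Q=u_4^{-n}$ otherwise. Every multi-curve has even height, hence so does $PQ$. Thus $e\in\Z$.

We have $\theta\in R_n$ and $m(\theta)=m$. The product $\theta Q$ is a monomial in one of the triples
$$(\tr a_1,\ \tr a_4,\ x-2),\qquad(b,\ \tr a_1,\ \tr a_4),\qquad(b,\ \tr a_4,\ s-2).$$
It therefore has the leading term of a multi-curve with no component $c_i$. By Lemma \ref{leading}, $\lc(P)/\lc(\theta)$ is a Laurent polynomial. Let $t$ be its leading exponent. If $m_i=0$, this polynomial is symmetric in $\ell_i$, because it equals $\lc(PQ_i)/\lc(\theta Q_i)$. So $t_i\geq0$.
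\end{proof}

\subsection*{Standard monomials}
The following elements will play in $R$ the role that multi-curves play in $A$.

\begin{definition}
A \emph{standard monomial} is, up to a scalar, a $G$-translate of an element of one of the following types. All exponents are non-negative.
\begin{itemize}
\item[(I)] $w^eM_1M_2M_3$. Here $M_1$ is a monomial in $u_1,u_2$ or a power of $c_1$; $M_2$ is a monomial in $u_3,u_4$ or a power of $c_2$; and $M_3$ is a power of $v_0$ or a power of $c_3$.
\item[(II)] $\delta^ec_1^iM_2M_3$. Here $M_2$ is a power of $u_4$ or a power of $c_2$; and $M_3$ is a monomial in $v_0,v_1$ or a power of $c_3$.
\item[(III)] $c_1^iy^jM$. Here $M$ is a monomial in at most three of $u_3,u_4,v_0,v_1$.
\end{itemize}
\end{definition}

Fix once and for all a direction of twisting along every two-sided curve. Let $\V$ be the set of valuations $P\mapsto\nu(\varphi^{-1}P)$, where $\varphi\in G$, and $\nu$ is defined as above using the directions that $\varphi$ carries to the fixed ones. We say that this valuation \emph{belongs to} the triple $\varphi(c_1,c_2,c_3)$.

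The next lemma is analogous to the compatible pointedness of cluster monomials \cite{Q}.

\begin{lemma}\label{tight}
Let $\theta\in R_n$ be standard, and let $P\in R_n$ satisfy $\nu(P)=\nu(\theta)$ for some $\nu\in\V$. Then $P$ dominates $\theta$, and $\nu'(P)\geq\nu'(\theta)$ for all $\nu'\in\V$.
\end{lemma}

\begin{proof}
Let $\nu'$ be an element of $\V$ or some $\deg_\mu$. It suffices to find $Q\in R_{-n}$ and a multi-curve $\alpha$ such that $\theta Q$ and $\tr\alpha$ have the same $\nu$ and the same $\nu'$. In that case $\nu(PQ)=\nu(\tr\alpha)$, so $\alpha\in\supp(PQ)$. Lemmas \ref{degree} and \ref{leading} then give $\nu'(PQ)\geq\nu'(\tr\alpha)=\nu'(\theta Q)$.

Such a $Q$ exists whenever $\theta$ divides a simple element. This covers the translates of the following monomials.
\begin{itemize}
\item Type (I) with $M_3$ a power of $v_0$. Use $x-2$, together with $a_1,a_2$ or $c_1$, and with $a_3,a_4$ or $c_2$.
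\item Type (II) with $M_2$ a power of $u_4$. Use $s-2$ and $c_1$, together with $a_4,T_3a_4$ or $c_3$.
\item Type (III). Use $c_1$ and $y$, together with one of the disjoint pairs $(a_3,a_4)$, $(T_3a_3,T_3a_4)$, $(a_3,T_3a_3)$, $(a_4,T_3a_4)$.
\end{itemize}

In the two remaining cases, $\theta=\theta_1c^j$, where $c$ is a translate of $c_3$ or $c_2$ and $T_c$ fixes $\theta_1$. Let $p$ be the corresponding translate of $v_0$ or $u_4$, respectively. Put $p_N=T_c^Np$, twisting in the fixed direction. Each $\theta_1p_N$ divides a simple element, by the cases above. We claim that, for $\omega\in\{\nu,\nu'\}$ and $N$ large,
\begin{equation}\label{large}
\omega(p_{N+1})=\omega(p_N)+\omega(c).
\end{equation}
The claim implies that $\theta p_N$ and $\theta_1p_{N+j}$ have the same $\nu$ and $\nu'$, which provides $Q$.

Up to a factor independent of $N$, the element $p_N$ is $\tr(T_c^Na)$ for a curve $a$ meeting $c$ once. The claim is clear if $\omega=\deg_\mu$ with $i(\mu,c)=0$. It follows from Lemma \ref{leading} if $\omega$ belongs to a triple containing $c$. Otherwise $c$ crosses $\mu$, or crosses the triple, and $\omega(c)>0$. In this case we use $p_{N-1}+p_{N+1}=cp_N$. If $\omega(p_N)\geq\omega(p_{N-1})$ for one $N$, then \eqref{large} holds from that $N$ on. If not, then $\omega(p_{N-1})=\omega(p_N)+\omega(c)$ for all $N$. The intersection number of $T_c^Na$ with $\mu$, or with the triple, would then become negative, which is absurd.
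\end{proof}

The \emph{weight} of $P$ for a triple $(c_1',c_2',c_3')$ is $\sum\deg_{c_i'}P$. By Lemma \ref{shape}, it bounds the height of $P$ for any valuation belonging to that triple. The following lemma is one step of a Euclidean algorithm.

\begin{lemma}\label{reduction}
Let $\nu\in\V$, and let $P\in R_n$ have height $h$. There is $P'\in R_n$ with $\nu(P')=\nu(P)$ that either is standard or has weight less than $h$ for some $G$-translate of $(c_1,c_2,c_3)$.
\end{lemma}

\begin{proof}
After translating, $\nu$ is attached to $(c_1,c_2,c_3)$, with some directions and some ordering. Applying $\sigma^2$ if necessary, we assume $m_1\leq m_2$. Take $\theta$, $e$ and $t$ from Lemma \ref{shape}.

If $m_i>0$, exactly $m_i$ factors of $\theta$ have $\deg_{c_i}=1$. By \eqref{twist}, applying $T_i$ to one of them changes the valuation by $\pm\nu(c_i)$. Applying $T_i$ to $P$ changes $t_i$ by $\pm m_i$ and does not affect the statement. So we may assume $\nu(P)=\nu(M)$, where $M$ is obtained from $\theta$ as follows. For each $i$ with $m_i=0$, multiply by $c_i^{t_i}$. For each $i$ with $m_i>0$, apply $T_i$ to a prescribed number, at most $m_i-1$, of these $m_i$ factors. We are free to choose which ones.

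The monomial $M$ has weight $h$ for $(c_1,c_2,c_3)$. There are six cases.

\emph{Case 1: $e<0$ and $m_1>0$.} We leave one factor $b$ untwisted, and use the triple $\sigma(c_1,c_2,c_3)=(b,T_1T_2b,c_3)$. The $u_i$ and $v_j$ still have weight $1$, and $\delta,c_3$ have weight $0$. The curves $T_1b,T_2b$ still have weight $2$. The curves $b,T_1T_2b$ now have weight $0$ instead of $2$. So $P'=M$ has weight less than $h$.

\emph{Case 2: $e<0$ and $m_1=0$.} If $u_3$ does not occur, $M$ is of type (II). Otherwise $M$ contains $\delta u_3u_4$. We have $s-2=\delta u_4^2$ and $T_2s-2=\delta u_3^2$. Hence $\nu(\delta u_3u_4)=\nu(c_2')$, where $c_2'$ is the fractional twist halfway between $s$ and $T_2s$.

In the four-holed sphere $S\setminus c_1$, the curves $c_2,s,c_2',T_2s$ have slopes $\infty,0,1,2$ in a suitable basis. So $c_2'$ meets each of $s$ and $T_2s$ twice, and it does not separate $S$. Some mapping class of $S$ therefore sends $(c_1,c_2,c_3)$ to $(c_1,c_2',c_3)$. It can be taken to be a product of twists along $c_1,b,c_2$, so it fixes $v_0,v_1,\delta$. These three elements thus have $\deg_{c_2'}=0$, and it follows that $\deg_{c_2'}u_3=\deg_{c_2'}u_4=1$. Replacing $\delta u_3u_4$ by $c_2'$ gives an element of weight $h-2$ for $(c_1,c_2',c_3)$.

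\emph{Case 3: $e\geq0$ and $v_1$ does not occur.} Then $M$ is of type (I).

In the remaining cases $e\geq0$ and $M$ contains $v_0v_1$. Consider the triple $(c_1,c_2,\tau c_3)$. The map $\tau$ permutes the $u_i$ and fixes $v_0$ and $w$, so these keep their weights. By \eqref{rel3}, we have $i(c_3,\tau c_3)=2$, and then $\deg_{\tau c_3}v_1=1$. So $M$ has weight $h$ for this triple too.

\emph{Case 4: $e>0$.} Replace $v_0v_1w$ by $\tau c_3$. By \eqref{rel3} this preserves $\nu$, and the weight drops by $2$.

\emph{Case 5: $e=0$ and $m_1>0$.} Here $M$ contains $u_1u_4v_0v_1$. Replace it by $T_1^{-1}\tau b$, which has weight $2$ for $(c_1,c_2,\tau c_3)$. By \eqref{rel2} this preserves $\nu$, and the weight drops by $2$.

\emph{Case 6: $e=0$ and $m_1=0$.} If $u_3$ does not occur, $M$ is of type (II). Otherwise replace $u_3u_4v_0v_1$ by $y$ as many times as possible. By \eqref{rel1} this preserves $\nu$, and the result is of type (III).
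\end{proof}

\begin{prop}\label{span}
Every $P\in R_n$ is a linear combination of standard monomials of $R_n$ dominated by $P$.
\end{prop}

\begin{proof}
We prove the following by induction on $h$: for every $\nu\in\V$ and every $P\in R_n$ of height at most $h$, there is a standard $\theta\in R_n$ with $\nu(\theta)=\nu(P)$.

When this holds for $h$, Lemma \ref{tight} shows that $P$ dominates $\theta$. We can then subtract a multiple of $\theta$ to lower $\nu(P)$, and repeat. The process stops, since it takes place in the finite-dimensional space dominated by $P$. So $P$ is a combination of standard monomials dominated by $P$, with distinct values of $\nu$.

Assume the statement for heights less than $h$, and take $P'$ from Lemma \ref{reduction}. If $P'$ is standard, we are done. Otherwise it has height less than $h$ for some $\nu'\in\V$. It is then a combination of standard monomials with distinct values of $\nu'$. By Lemma \ref{tight}, two standard monomials with the same $\nu$ have the same $\nu'$. So these monomials have distinct values of $\nu$, and one of these values is $\nu(P')=\nu(P)$.
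\end{proof}

\section{Invariant functions}\label{Inv}

\subsection{Higher genus}(Proof of Theorem \ref{Th2}, and of Theorem \ref{Th3} for $g\geq5$)

\begin{lemma}\label{nodiv}
Suppose $\kappa\geq5$, and let $\varphi\in\mathrm{Aut}(\pi)$ represent a pseudo-Anosov class. No $\varphi$-invariant hypersurface of $V$ meets $\M$, and every $\varphi$-invariant rational function on $V$ is constant.
\end{lemma}

\begin{proof}
By Proposition \ref{class}, a multiple of an invariant hypersurface is the divisor of a regular function $P$. By Lemma \ref{units}, $\varphi$ multiplies $P$ by a constant. This constant has modulus one, as $\varphi$ preserves the compact set $\Hom(\pi,\SU(2))$. On that set, $h=|P|^2$ is therefore a $\varphi$-invariant polynomial function.

The averages of $h$ and $h^2$ under conjugation by $\SU(2)$ are $\varphi$-invariant elements of $A$, so they are constant. They equal $h_0$ and $h_0^2$, where $h_0$ is the value of $h$ at the trivial representation. Thus $(h-h_0)^2$ has average zero on every conjugacy class. So $h$ is a constant, necessarily non-zero, and $P$ does not vanish on $\M$.

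A non-constant invariant rational function would have an invariant level hypersurface through a point of $\M$.
\end{proof}

Applying the lemma to the powers of $\varphi$ proves Theorem \ref{Th3} for $g\geq5$.

Now let $\Gamma$ be generated by filling twists, and take $H$ trivial in Proposition \ref{integrals}. By (F3) and Lemma \ref{nodiv}, we have $r=d$, and $B\cap\M$ has codimension at least two in $\M$. Since $\M$ is connected, $\Gamma$ is ergodic. If the family does not fill, the trace of a curve disjoint from it is a non-constant invariant function. This proves Theorem \ref{Th2}.

\subsection{Rational invariants on $N_4$}(Proof of Theorem \ref{Th3} for $g=4$)

We may replace $\Gamma$ by its finite index subgroup $\Gamma\cap G$. Call $P\in R_n$ \emph{bounded} if $\sup_{\psi\in\Gamma}\deg_{\psi\mu}P<\infty$ for every two-sided curve $\mu$. This holds if $\dv P$ has a finite orbit. The bounded elements form a graded subring $R^b$, and every factor of a non-zero bounded element is bounded.

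By Lemma \ref{degree} and (F2), we have $R^b_0=\C$. The ring $R^b$ cannot contain non-zero elements of both positive and negative degree. Otherwise a product of their powers would be constant, and a non-zero multiple of $D$ would be principal.

Each $R^b_n$ is finite-dimensional. Indeed, fix a non-zero $Q\in R_{-n}$ and a pseudo-Anosov $\varphi\in\Gamma$. For non-zero $P\in R_n^b$,
$$\deg_{\varphi^{\pm j}\mu}(PQ)=\deg_{\varphi^{\pm j}\mu}Q+O(1).$$
Dividing by $\Lambda^j$, we see that the maximum of $i(\lambda^\pm,\cdot)$ on $\supp(PQ)$ does not depend on $P$. By (F2), all these supports lie in one finite set.

If $F\in K_\Gamma$, its divisors of zeros and of poles have finite orbits. So a power of $F$ is a quotient of two elements of some $R_n^b$. If $R^b=\C$, it follows that $K_\Gamma=\C$, and we take $k=1$. Suppose from now on that $R^b\neq\C$, and let $\epsilon=\pm1$ be the sign of its degrees.

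By Proposition \ref{span}, $R^b$ is spanned by bounded standard monomials. Such a monomial has no curve among its factors. By Lemma \ref{wbound}, it has no translate of $w$ or $\delta$ among them either. It is therefore a translate of a monomial in $u_1,\dots,u_4$ if $\epsilon=1$, and of a monomial in $v_0,v_1$ if $\epsilon=-1$.

Choose one with the largest number $k$ of distinct factors $p_1,\dots,p_k$. Then $k\leq4$ and
$$p_i/p_j=\tr\alpha_i/\tr\alpha_j,$$
where the $\alpha_i$ belong to a single translate of $\{a_1,\dots,a_4\}$ or of $\{a_4,T_3a_4\}$. They are disjoint one-sided curves, and their traces are algebraically independent by Proposition \ref{basis}. Let $L$ be the field generated by these quotients. We show that $K_\Gamma=L$.

\begin{lemma}\label{field}
The field $L$ is algebraically closed in $K$, and $P/p_1^n\in L$ for all $P\in R^b_{\epsilon n}$.
\end{lemma}

\begin{proof}
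Let $A'$ be the polynomial ring generated by the traces of $\{a_1,\dots,a_4\}$, or of $\{a_4,T_3a_4\}$. An element of $K$ that is integral over $A'$ lies in $A$, by normality. It has a finite orbit under every twist in the complement of these curves, which is a four-holed sphere or a two-holed torus. So its support consists of multi-curves made of these one-sided curves and their doubles, and it belongs to $A'$. Thus the fraction field of $A'$ is algebraically closed in $K$. A translate of this field is purely transcendental over $L$, which proves the first assertion.

Fix $\nu\in\V$. It takes finitely many values on $R^b_\epsilon$. By the proof of Proposition \ref{span}, every value on $R^b_{\epsilon n}$ is that of a bounded standard monomial. It is therefore a sum of $n$ of these finitely many values, at most $k$ of them distinct. Hence $\dim R^b_{\epsilon n}=O(n^{k-1})$. So every element of $R^b$ is algebraic over $\C(p_1,\dots,p_k)$. By homogeneity, $P/p_1^n$ is algebraic over $L$.
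\end{proof}

The lemma gives $K_\Gamma\subset L$. For the converse, let $\{p,p'\}=\{u_4,v_0\}$, and suppose that $p$ dominates $P$. Every multi-curve in $\supp(Pp')$ is disjoint from $x,x',c_1,b$ and meets $c_2$ at most once. So $Pp'$ is a combination of $1$ and $\tr a_4$. Since it vanishes on $\dv p'\neq0$, the element $P$ is proportional to $p$.

With Lemma \ref{tight}, this shows that two $\Gamma$-translates of $p_i$ with the same $\nu$ are proportional. These translates lie in $R^b_\epsilon$, so there are finitely many of them up to scalars. Every translate of $\tr\alpha_i/\tr\alpha_j$ equals $1$ at the trivial representation. Hence this function has a finite orbit, and $K_\Gamma=L$.

\subsection{Ergodic components on $N_4$}(Proof of Theorem \ref{Th1})

Let $\Gamma$ be generated by filling twists. It contains a pseudo-Anosov element, and a rational function with finite $\Gamma$-orbit is $\Gamma$-invariant by Section \ref{Flow}. So (1) follows from the previous subsection, whose notation we keep.

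For (2), move the curves off the base point and take $H=\SL_2(\C)$ in Proposition \ref{integrals}. Then $d-r=k-1$. Put
$$\Omega=\M\setminus(\dv p_1\cap\dots\cap\dv p_k),$$
or $\Omega=\M$ if $R^b=\C$. If $k\geq2$, the divisors $\dv p_i$ have no common component. For $\epsilon=1$ this is Lemma \ref{coprime}, and for $\epsilon=-1$ it holds because $D\neq T_3D$. So in this case $\Omega$ is exactly the part of $\M$ where $\Phi$ is defined.

A hypersurface contained in $B$ is conjugation-invariant and has a finite $\Gamma$-orbit. It is therefore the support of $\dv P$ for a non-constant bounded $P$. By Lemma \ref{field}, it lies in $\dv h(p_1,\dots,p_k)$ for some non-zero homogeneous polynomial $h$. Thus it is disjoint from almost every fibre of $\Phi|_\Omega$. The other components of $B$ have codimension at least two in $V$, hence in almost every fibre.

By Proposition \ref{integrals}, invariant measurable functions are constant on the components of almost every fibre. Conversely, for almost every $\rho$, the Goldman circle joining $\rho$ to its image under a generator of $\Gamma$ stays in one fibre. So these components are the ergodic components.

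When $k=1$, it remains to check that $\Omega$ is connected. By Lemma \ref{normal}, we may assume that $R^b\neq\C$, and after translating that $p_1$ is $u_4$ or $v_0$. Every element of $\SU(2)\setminus\{-1\}$ has exactly one square root of positive trace and one of negative trace. So each of the sets $\{\pm\tr a_4>0\}$ is homeomorphic to
$$\SU(2)^3\setminus\{a_1^2a_2^2a_3^2=-1\}.$$
The removed set has dimension at most $6$, because its product with the sphere of traceless elements lies in the hypersurface $\tr a_4=0$. Both sets are thus connected, and their union is dense in $\Omega$. Take a generic Goldman circle along $c_3$ if $p_1=u_4$, and along $c_2$ if $p_1=v_0$. By \eqref{table} it lies in $\Omega$, and $\tr a_4$ changes sign on it. So $\Omega$ is connected. This completes the proof of (2).

\subsection{Examples}(End of the proof of Theorem \ref{Th1})

Consider the two curves
$$c_3=a_1a_2a_3a_4,\qquad x''=\tau x'=a_1^2a_3^2.$$
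The twist along $x''$ fixes every $\tr a_i$, and $T_3$ fixes their ratios. We check that the two curves fill.

The curve $x''$ bounds two one-holed Klein bottles. So a curve disjoint from it is either one-sided or one of $x''$, $\tau b$, $\tau\sigma^2b$. The curve $c_3$ meets every one-sided curve, since its complement is orientable. By \eqref{rel2}, we have $i(c_3,\tau b)=2$. Applying $\tau\sigma$ to \eqref{wdelta} gives
$$(x''-2)/v_0^2=(\tau b)\,u_1u_3-u_1^2-u_3^2=(\tau\sigma^2b)\,u_2u_4-u_2^2-u_4^2.$$
Taking $\deg_{c_3}$, we get $i(c_3,\tau\sigma^2b)=2$ and $i(c_3,x'')=4$. So $c_3$ and $x''$ fill, and $k=4$ for this family.

Now add successively the curves $T_2x''$, $c_2$ and $b$. The field of invariants is always algebraically closed in $K$, so its transcendence degree drops whenever the field shrinks.
\begin{itemize}
\item Along $T_2x''$, the elements $u_1,u_2,u_3,T_2u_3$ have degree zero. Since $u_4+T_2u_3=c_2u_3$, the element $u_4$ has degree $i(x'',c_2)>0$. So $u_2/u_1$ and $u_3/u_1$ stay invariant, while $u_4/u_1$ does not. This gives $k=3$.
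\item The twist along $c_2$ preserves $u_2/u_1$ but not $u_3/u_1$. This gives $k=2$.
\item The twist along $b$ does not preserve $u_2/u_1$. This gives $k=1$.\qed
\end{itemize}

\end{document}
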